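\documentclass{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{stmaryrd}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Cl}{Cl}
\newcommand{\z}{^{(0)}}
\newcommand{\inv}{^{-1}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\fB}{\mathfrak{B}}
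\newcommand{\fs}{\mathfrak{s}}
\setlist[enumerate]{label=\textup{(\arabic*)}}

\begin{document}

\title[The Weyl construction without normality]{The Weyl construction for Cartan subalgebras from non-normal subgroupoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cE$ be a twist over a locally compact Hausdorff groupoid $\cG$ which is \'etale, or second countable with a Haar system. We determine exactly which open subgroupoids $\cS$ give rise to a Cartan subalgebra of $C^*_r(\cG;\cE)$. Earlier criteria apply only to normal subgroupoids. We show that normality is necessary when the twist is trivial, but that in general it must be replaced by a continuous form of commensuration. We then compute the Weyl groupoid and twist of every such Cartan pair. Although $\cG/\cS$ need not be a groupoid, the double cosets of $\cS$ and their limits are torsors for Abelian groups, and the Weyl twist consists of their characters, multiplied by convolution. Finally, for normal torsion-free subgroupoids of \'etale groupoids, we prove that the Weyl twist comes from a continuous $2$-cocycle if and only if $\cE\to\cG/\cS$ has a continuous section.
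\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A Cartan subalgebra provides a $C^*$-algebra with coordinates. By the work of Kumjian \cite{Kum} and Renault \cite{Ren08}, a Cartan pair $(A,B)$ determines a twist over an effective \'etale groupoid whose reduced $C^*$-algebra is $A$ and whose unit space is the spectrum of $B$. These are the \emph{Weyl twist} and the \emph{Weyl groupoid} of the pair. Their definition involves all normalizers of $B$, so recognizing a Cartan subalgebra and finding the coordinates it provides are separate problems.

Both problems arise when $A=C^*_r(\cG;\cE)$ comes from a twist $\cE$ over a groupoid $\cG$ with a lot of isotropy, such as a group. The natural candidates for $B$ are then the algebras of open subgroupoids $\cS\subseteq\cG$. For \'etale $\cG$ and twists given by a $2$-cocycle, Duwenig, Gillaspy, Norton, Reznikoff, and Wright \cite{DGNRW} found sufficient conditions for such a subalgebra to be Cartan. Duwenig, Gillaspy, and Norton \cite[Theorems 4.7 and 6.1]{DGN} identified its Weyl groupoid as an action groupoid
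\begin{equation}\label{eq:old}
(\cG/\cS)\ltimes\fB,
\end{equation}
where $\fB$ is the spectrum of $B$. They also showed that a continuous section of $\cG\to\cG/\cS$ yields a $2$-cocycle for the Weyl twist. The groupoid \eqref{eq:old} appears as well in the Mackey analysis of \cite{IKRSW,Ren23}, where $\cG$ need not be \'etale. The sharpest results we know of concern arbitrary twists over \'etale groupoids. There, Duwenig, Williams, and Zimmerman \cite{DWZ} gave necessary and sufficient conditions for the Cartan property, and Duwenig \cite{Duw} computed the Weyl twist and determined when $B$ is a $C^*$-diagonal. See \cite{ADHMNY} for a recent application.

All of these results are about \emph{normal} subgroupoids. Normality is either assumed or, as in \cite[Theorem A]{DWZ}, enforced by requiring that functions supported in bisections normalize $B$. Without it, \eqref{eq:old} has no meaning. Yet $B$ can be Cartan when $\cS$ is not normal. For example, if $\theta$ is rational with prime denominator $N$, then $A_\theta\rtimes_r\mathrm{SL}_2(\ZZ)$ is a twisted $C^*$-algebra of $\ZZ^2\rtimes\mathrm{SL}_2(\ZZ)$. The subgroup $\ZZ\times N\ZZ$ gives a Cartan subalgebra, and no normal subgroup does (Example~\ref{ex:rotation}).

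In this paper we solve both problems without assuming that $\cS$ is normal or that $\cG$ is \'etale. Write $\cF$ for the preimage of $\cS$ in $\cE$; one may assume that $\cS$ contains $\cG\z$ (Remark~\ref{rmk:wide}). Our first main result, Theorem~\ref{thm:cartan}, says that $B$ is Cartan if and only if $\cF$ is closed and Abelian, satisfies a condition on conjugacy classes, and is \emph{continuously commensurated}. For a group, the last condition just says that
\[
[\cS:\cS\cap g\cS g\inv]<\infty\qquad\text{for all }g\in\cG.
\]
For a groupoid it says more. Each double coset $\cF\sigma\cF$ is a torsor for an Abelian group, and the condition asks that these torsors extend from a dense set to a continuous partition of $\cE$ into torsors, which we call \emph{blocks}. Example~\ref{ex:bundle} shows that this cannot be replaced by finiteness of the indices.

Our second main result, Theorem~\ref{thm:weyl}, assumes only that $B$ is Cartan. It identifies the Weyl twist with the set of affine characters of the blocks. The product is convolution, and Renault's isomorphism is the Fourier transform on each block. When $\cS$ is normal the blocks are the cosets, and we recover \eqref{eq:old} and \cite[Theorem A]{Duw}. We deduce that normality is forced when the twist is trivial (Corollary~\ref{cor:untwisted}), and we extend the description of $C^*$-diagonals in \cite[Theorem B]{Duw} (Corollary~\ref{cor:diagonal}). Theorem~\ref{thm:cocycle} extends the cocycle of \cite{DGN} to our setting. It also shows that, for normal torsion-free $\cS$ in an \'etale groupoid, the hypothesis of a continuous section is necessary.

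Several ingredients have antecedents. The conjugacy condition is a topological form of the relative Kleppner condition of B\'edos and Omland \cite{BO}, and for \'etale groupoids its equivalence with maximality of $B$ is due to \cite{DWZ}. The description of $\fB$ is that of \cite{DGN,Ren23}, and our main tool is a non-normal version of the partial Gelfand transform of \cite{IKRSW,Ren23}. Commensuration is suggested by results on quasi-normalizers in finite von Neumann algebras \cite{Pop,FGS}, although we do not use them. We do not treat non-Hausdorff groupoids, or subgroupoids that are not open.

Section~\ref{sec:prelim} fixes conventions and disposes of the elementary necessary conditions. In Section~\ref{sec:fourier} we construct a Fourier transform along $\cS$, and in Section~\ref{sec:masa} we use it to decide when $B$ is maximal Abelian. The two main theorems are proved in Sections~\ref{sec:cartan} and~\ref{sec:weyl}. Section~\ref{sec:cocycle} concerns cocycles, and Section~\ref{sec:examples} contains the examples.

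\section{Preliminaries on twists and the Weyl construction}\label{sec:prelim}

\begin{defn}[{\cite[Definition 5.1]{Ren08}}]
A $C^*$-subalgebra $B\subseteq A$ is \emph{Cartan} if it is maximal Abelian, contains an approximate identity for $A$, is the range of a faithful conditional expectation $\Phi$, and is \emph{regular}. The last condition means that the $*$-semigroup
\[
N(B)=\{n\in A: nBn^*\cup n^*Bn\subseteq B\}
\]
has dense span in $A$.
\end{defn}

Suppose $B$ is Abelian and contains an approximate identity for $A$. Each $n\in N(B)$ satisfies $n^*n\in B$ and determines a homeomorphism $\alpha_n$ from $\dom(n)=\{x\in\widehat B:x(n^*n)>0\}$ onto $\dom(n^*)$ by
\begin{equation}\label{eq:alpha}
x(n^*bn)=\alpha_n(x)(b)\,x(n^*n)\qquad(b\in B).
\end{equation}
The Weyl twist $\Sigma_{(A,B)}$ of a Cartan pair consists of the classes $\llbracket n,x\rrbracket$ with $x\in\dom(n)$. Here $\llbracket n,x\rrbracket=\llbracket n',x\rrbracket$ if $nb=n'b'$ for some $b,b'\in B$ with $x(b),x(b')>0$. The product and the circle action are
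\[
\llbracket n',\alpha_n(x)\rrbracket\llbracket n,x\rrbracket=\llbracket n'n,x\rrbracket,\qquad z\llbracket n,x\rrbracket=\llbracket zn,x\rrbracket .
\]
The sets $\{\llbracket zn,x\rrbracket:z\in V,\ x\in O\}$, with $V\subseteq\TT$ and $O\subseteq\dom(n)$ open, generate the topology. The Weyl groupoid is $\cG_{(A,B)}=\Sigma_{(A,B)}/\TT$. By \cite[Theorem 5.9]{Ren08} (see \cite{KM,Raad} for non-separable $A$), there is an isomorphism $A\cong C^*_r(\cG_{(A,B)};\Sigma_{(A,B)})$ which carries $B$ onto $C_0(\widehat B)$ and represents $a\in A$ by the function
\begin{equation}\label{eq:renault}
\llbracket n,x\rrbracket\mapsto x(\Phi(n^*a))\,x(n^*n)^{-1/2}.
\end{equation}
A \emph{$C^*$-diagonal} is a Cartan subalgebra whose Weyl groupoid is principal \cite{Kum}.

Throughout the paper we make the following standing assumptions.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\cG$ is a locally compact Hausdorff groupoid with a left Haar system $\{\lambda^u\}$. Either $\cG$ is second countable, or it is \'etale and carries counting measures.
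\item $\cE$ is a twist over $\cG$, that is, a central extension $\cG\z\times\TT\to\cE\to\cG$ of topological groupoids which is a principal $\TT$-bundle.
\item $\cS$ is an open subgroupoid of $\cG$ containing $\cG\z$, and $\cF$ is its preimage in $\cE$.
\end{enumerate}
The alternative in (a) is needed only for one implication in Proposition~\ref{prop:masa}.

We write $\cE_u=s\inv(u)$, $\cE^v=r\inv(v)$, $\cE^v_u=\cE^v\cap\cE_u$, and $\Iso(\cE)=\bigcup_u\cE^u_u$. The image of $\lambda^u$ under inversion is $\lambda_u$. We regard $\TT$-invariant sets and functions on $\cE$ as living on $\cG$, so that they can be measured and integrated. The range and source maps of $\cE$ and $\cF$ are open, and so are products of open sets. We often use that convergent nets can be lifted through open maps after passing to a subnet.

Call a function $f$ \emph{equivariant} if $f(z\sigma)=\bar zf(\sigma)$ for $z\in\TT$. The equivariant functions in $C_c(\cE)$ form a $*$-algebra $C_c(\cG;\cE)$ under
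\[
ff'(\sigma)=\int f(\tau)f'(\tau\inv\sigma)\,d\lambda^{r(\sigma)}(\tau),\qquad f^*(\sigma)=\overline{f(\sigma\inv)}.
\]
For an open $\TT$-invariant set $Y\subseteq\cE_u$, let $L^2(Y)$ be the space of equivariant $\lambda_u$-square-integrable functions on $Y$. Left convolution gives a nondegenerate representation $L_u$ on $L^2(\cE_u)$, and $A:=C^*_r(\cG;\cE)$ is the completion in the norm $\sup_u\|L_u(\cdot)\|$. If $\cE$ is defined by a continuous $2$-cocycle $c$, then $A=C^*_r(\cG,c)$. We use the following standard facts (cf.~\cite{Ren80}).
\begin{enumerate}[label=\textup{(R\arabic*)}]
\item Right translation by $\sigma\in\cE^v_u$ is a unitary equivalence between $L_v$ and $L_u$.
\item For $a\in A$ and $\xi\in C_c(\cG;\cE)$, the function $u\mapsto\|L_u(a)\xi\|$ is continuous.
\item $\|f\|^2\le\bigl(\sup_u\int|f|\,d\lambda^u\bigr)\bigl(\sup_u\int|f|\,d\lambda_u\bigr)$.
\item Each $k\in C_0(\cG\z)$ is a multiplier, with $kf=(k\circ r)\cdot f$ and $fk=(k\circ s)\cdot f$.
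\end{enumerate}
The space $L^2(\cE_u)$ is the direct sum of the subspaces $L^2(\cF\sigma)$. So (R1) shows that extension by zero embeds $B:=C^*_r(\cS;\cF)$ in $A$.

\begin{rmk}\label{rmk:wide}
Nothing is lost by assuming $\cG\z\subseteq\cS$. Let $\cS$ be any open subgroupoid, let $U=\cS\z$, and let $A_U\subseteq A$ be the algebra of the reduction $\cG|_U$. As $BAB\subseteq A_U$, the algebra $B$ is Cartan in $A$ if and only if $A_U=A$ and $B$ is Cartan in $A_U$. Moreover, $A_U=A$ if and only if, for each $u$, the compact subsets of $\cG_u\setminus r\inv(U)$ are $\lambda_u$-null. (For \'etale $\cG$ this means $U=\cG\z$.) This is necessary because $L_u$ is nondegenerate. It is sufficient because (R3) and Dini's theorem then give $kf\to f$, and hence $kfk\to f$, as $k\in C_c(U)^+$ increases to $1_U$.
\end{rmk}

Call a $\TT$-invariant open set $V\subseteq\cE$ \emph{small} if $V\inv V\cup VV\inv\subseteq\cF$. Since $\cF$ is open, the small sets cover $\cE$.

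\begin{prop}\label{prop:elementary}
\begin{enumerate}
\item $B$ contains an approximate identity for $A$.
\item $B$ is Abelian if and only if $\cF$ is a bundle of Abelian groups.
\item If $B$ is Abelian, there is a conditional expectation $A\to B$ if and only if $\cS$ is closed. In that case, restriction to $\cF$ extends to a faithful conditional expectation $\Phi$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) If $f$ is supported in a small set, then $f^*f,ff^*\in B$. Hence $fe_i\to f$ and $e_if\to f$ for an approximate identity $(e_i)$ of $B$. Such $f$ span $C_c(\cG;\cE)$.

(2) Convolution on Abelian groups is commutative. Conversely, if $B$ is Abelian then so is its multiplier algebra, and (R4) gives $r=s$ on $\cF$. The von Neumann algebra generated by $B$ on $L^2(\cF_u)$ contains the left translations by $\cF_u$. These represent $\cF_u$ faithfully, so $\cF_u$ is Abelian.

(3) Suppose $\cS$ is closed. The compression of $L_u(f)$ to $L^2(\cF_u)$ is convolution by $f|_\cF$. So restriction extends to a contractive projection $\Phi$ onto $B$. If $\Phi(a^*a)=0$, then each $L_v(a)$ vanishes on $L^2(\cF_v)$. By (R1), $L_u(a)$ vanishes on each $L^2(\cF\sigma)$, and thus $a=0$.

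Conversely, let $P\colon A\to B$ be a conditional expectation and let $\sigma\in\overline\cF$. Choose a small neighborhood $V$ of $\sigma$. The open set $U=s(V\cap\cF)$ has $u=s(\sigma)$ in its closure, and $V\cap s\inv(U)\subseteq\cF$. Let $f\in C_c(\cG;\cE)$ be supported in $V$. If $b\in C_c(\cS;\cF)$ is supported over $U$, then $fb\in B$, so $(f-P(f))b=0$. Hence $L_v(f-P(f))$ vanishes on $L^2(\cF_v)$ for $v\in U$. By (R2),
\[
L_u(f)\xi=L_u(P(f))\xi\in L^2(\cF_u)\qquad\text{for all }\xi\in C_c(\cS;\cF).
\]
The set $\cF_u$ is closed in $\cE_u$, since its complement is a union of open sets $\cF\tau$. So the continuous function $f\xi$ vanishes on $\cE_u\setminus\cF_u$. We can choose $f$ and $\xi$ with $f\xi(\sigma)\ne0$, so $\sigma\in\cF$.
\end{proof}

\section{A Fourier transform along the subgroupoid}\label{sec:fourier}

In view of Proposition~\ref{prop:elementary}, we assume from now on, except in the statements of Theorem~\ref{thm:cartan} and Corollary~\ref{cor:groups}, that
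\begin{enumerate}[label=\textup{(\alph*)},start=4]
\item $\cS$ is closed and $\cF$ is a bundle of Abelian groups.
\end{enumerate}

Let $\fB_u$ be the set of equivariant continuous characters of $\cF_u$. It is a coset of the open subgroup $\widehat{\cS_u}$ of $\widehat{\cF_u}$, and it generates $\widehat{\cF_u}$. Put $\fB=\bigsqcup_u\fB_u$, with projection $\rho\colon\fB\to\cG\z$. The measures $\lambda^u$ and $\lambda_u$ restrict to the same Haar measure $dt$ on $\cS_u$. For $\chi\in\fB_u$ and $b\in C_c(\cS;\cF)$, let
\[
\hat b(\chi)=\phi_\chi(b)=\int_{\cS_u}b(t)\overline{\chi(t)}\,dt .
\]
Plancherel's theorem identifies $L^2(\cF_u)$ with $L^2(\fB_u)$. There $b$ acts as multiplication by $\hat b$, and left translation by $t$ acts as multiplication by $\overline{\chi(t)}$. In particular, $\phi_\chi$ extends to a character of $B$. The next lemma is essentially contained in \cite[Section 3]{DGN} and \cite{Ren23}.

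\begin{lemma}\label{lem:spectrum}
The map $\chi\mapsto\phi_\chi$ is a bijection $\fB\to\widehat B$. In the resulting topology on $\fB$, each $\fB_u$ has its usual topology, and $\rho$ is continuous and open.
\end{lemma}

\begin{proof}
Let $x\in\widehat B$. Extending $x$ to multipliers, we find a unique $u$ with $x(kb)=k(u)x(b)$ for all $k\in C_0(\cG\z)$ and $b\in B$. This formula shows that $u$ depends continuously on $x$. Applying (R3) to $kb$, with $k$ concentrated near $u$, gives $|x(b)|\le\int_{\cS_u}|b|\,dt$. So $x$ is a character of the ideal of equivariant functions in $L^1(\cF_u)$. The Gelfand spectrum of that ideal is $\fB_u$ with its usual topology. Finally, $\rho(\{\hat b\neq0\})$ is the set of $u$ for which $L_u(b)$ is nonzero on $L^2(\cF_u)$, and this set is open by (R2).
\end{proof}

We identify $\fB$ with $\widehat B$. The following compactness criterion will be used in Section~\ref{sec:cartan}.

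\begin{lemma}\label{lem:compact}
Let $v_i\to u$ and $t_i\in\cF_{v_i}$, and let $F\colon\fB_u\to\TT$ be continuous. Suppose that $\chi_j(t_j)\to F(\chi)$ whenever, along a subnet, $\chi_j\in\fB_{v_j}$ converges to $\chi$. Then $(t_i)$ has a convergent subnet.
\end{lemma}

\begin{proof}
Choose $b,b'\in B$ with $\hat b,\hat b'\in C_c(\fB)$, such that $\hat b|_{\fB_u}\ne0$ and $\hat b'=\overline F\hat b$ on $\fB_u$. Choose $\xi\in C_c(\cS;\cF)$ with $L_u(b)\xi\neq0$. Let $T_i$ be left translation by $t_i$. On $L^2(\cF_{v_i})$ we have
\[
\|T_iL_{v_i}(b)-L_{v_i}(b')\|=\sup_{\chi\in\fB_{v_i}}\bigl|\overline{\chi(t_i)}\hat b(\chi)-\hat b'(\chi)\bigr|,
\]
which tends to $0$ by the hypothesis and compactness of the supports. By (R2),
\[
\langle T_iL_{v_i}(b)\xi,L_{v_i}(b')\xi\rangle\to\|L_u(b)\xi\|^2>0 .
\]
If $(t_i)$ has no convergent subnet, it eventually leaves every compact set. The same inner product is then eventually $0$ whenever $b$ and $b'$ are replaced by elements of $C_c(\cS;\cF)$. By approximation the limit above is $0$, a contradiction.
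\end{proof}

Let $\cQ=\cE/\cF=\cG/\cS$ be the space of cosets $\dot\sigma=\sigma\cF$, and let $q\colon\cE\to\cQ$ be the quotient map. The maps $r$ and $s$ descend to $\cQ$. The groupoid $\cS$ acts on $\cQ$ from the left, and its orbits correspond to the double cosets $\cF\sigma\cF$. Let $\ind(y)\in\{1,2,\dots,\infty\}$ be the size of the orbit $\cS y$. A \emph{local section} is a continuous map $y\colon U\to\cQ$ with $s\circ y=\mathrm{id}$, where $U\subseteq\cG\z$ is open.

\begin{lemma}\label{lem:cosets}
\begin{enumerate}
\item The map $q$ is open, $\cQ$ is Hausdorff, and $s\colon\cQ\to\cG\z$ is a local homeomorphism. So the image of a local section over $U$ is clopen in $s\inv(U)$.
\item If $y,y'$ are local sections, then $\{v:y'(v)\in\cS y(v)\}$ is open. The function $\ind$ is lower semicontinuous. If it equals $m<\infty$ near $y_0\in\cQ$, then there are local sections $y_1,\dots,y_m$, with $y_1$ passing through $y_0$, whose values at each point enumerate an orbit.
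\item There is a continuous function $\Delta\colon\cQ\to(0,\infty)$, constant on orbits, such that $\lambda_{s(\sigma)}=\Delta(\dot\sigma)\lambda^{r(\sigma)}$ on $\sigma\cF$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $V$ is open then so is $V\cF$, so $q$ is open. The coset relation is closed, so $\cQ$ is Hausdorff. If $V$ is small and $\sigma,\tau\in V$ have the same source, then $\sigma\tau\inv\in\cF$. Hence they have the same range, and $\sigma\inv\tau\in\cF$. Thus the open map $s$ is injective on $q(V)$.

(2) The set in question is the preimage under $y'$ of the open set $\cS y(U)$, where $U$ is the domain of $y$. Consequently, local sections through finitely many distinct points of an orbit remain distinct, and remain in one orbit, nearby. This gives the other two claims.

(3) Let $\sigma\in\cE^v_u$. For small $V\ni\sigma$, the argument in (1) shows that
\[
V\cap\cE_u=V\cap\cE^v\subseteq\sigma\cF\cap\cF\sigma .
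\]
So $\sigma\cF$ and $\cF\sigma$ are open in both $\cE_u$ and $\cE^v$. On $\sigma\cF$, both $\lambda_u$ and $\lambda^v$ are invariant under right translation by the Abelian group $\cS_u$. They are therefore proportional, which defines $\Delta$. By symmetry they are proportional on $\cF\sigma$, and the constant is the same because the two open sets meet. So $\Delta$ is constant on orbits. If $k\in C_c(V)^+$ is $\TT$-invariant, then $\Delta(\dot\tau)=\int k\,d\lambda_{s(\tau)}/\int k\,d\lambda^{r(\tau)}$ wherever $k(\tau)>0$. So $\Delta$ is continuous.
\end{proof}

In the \'etale case $\Delta=1$. We will repeatedly use the following consequence of Baire's theorem.
\begin{enumerate}[label=\textup{(B)}]
\item A lower semicontinuous function from a locally compact Hausdorff space to the positive integers is locally constant on a dense open set.
\end{enumerate}

For $\chi\in\fB_u$, let $H_\chi$ be the Hilbert space of functions $\xi$ on $\cE_u$ that satisfy $\xi(\sigma t)=\xi(\sigma)\chi(t)$ for $t\in\cF_u$ and have finite norm for
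\[
\langle\xi,\xi'\rangle=\sum_{\dot\sigma\in\cQ,\ s(\sigma)=u}\Delta(\dot\sigma)\,\overline{\xi(\sigma)}\,\xi'(\sigma).
\]
For $f\in C_c(\cG;\cE)$ define $f_\chi\in H_\chi$ by
\[
f_\chi(\sigma)=\int_{\cS_u}f(\sigma t)\overline{\chi(t)}\,dt .
\]
Given $\sigma$ and $\chi$, there is an $f$ supported in any prescribed $\TT$-invariant neighborhood of $\sigma$ with $f_\chi(\sigma)\neq0$. Below, $*$ between spaces denotes the fibered product with respect to $s$ and $\rho$.

\begin{prop}\label{prop:transform}
The maps $f\mapsto f_\chi$ extend to contractions $A\to H_\chi$ with the following properties.
\begin{enumerate}
\item For $a,a'\in A$ and $b\in B$,
\[
\langle a_\chi,a'_\chi\rangle=\phi_\chi(\Phi(a^*a')),\qquad(ab)_\chi=\hat b(\chi)a_\chi,\qquad\Phi(a)_\chi=1_\cF\cdot a_\chi .
\]
In particular, $a$ is determined by the family $(a_\chi)_{\chi\in\fB}$.
\item The function $(\sigma,\chi)\mapsto a_\chi(\sigma)$ is continuous on $\cE*\fB$, and $(t,\chi)\mapsto\chi(t)$ is continuous on $\cF*\fB$.
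\item Let $\xi_\chi\in H_\chi$ be such that $(\sigma,\chi)\mapsto\xi_\chi(\sigma)$ is continuous and its modulus has compact support in $\cQ*\fB$. Then there is $a\in A$ with $a_\chi=\xi_\chi$ for all $\chi$.
\end{enumerate}
\end{prop}

\begin{proof}
For $f,f'\in C_c(\cG;\cE)$, Fubini's theorem and Lemma~\ref{lem:cosets}(3) give
\[
\phi_\chi(\Phi(f^*f'))=\int\overline{f}\,f'_\chi\,d\lambda_u=\sum_{\dot\sigma}\Delta(\dot\sigma)f'_\chi(\sigma)\int_{\cS_u}\overline{f(\sigma t)}\chi(t)\,dt=\langle f_\chi,f'_\chi\rangle .
\]
So the maps extend to contractions. The other formulas in (1) are immediate for compactly supported functions, and the last claim follows because $\Phi$ is faithful.

For (2), fix $f$ and $\sigma_0$. Extend $t\mapsto f(\sigma_0t)$ to some $b\in C_c(\cS;\cF)$. As $\sigma\to\sigma_0$, the functions $t\mapsto f(\sigma t)-b(t)$ on $\cF_{s(\sigma)}$ tend to $0$ uniformly, with supports in a fixed compact set. Hence $f_\chi(\sigma)-\hat b(\chi)\to0$ uniformly in $\chi\in\fB_{s(\sigma)}$, which proves continuity for $f$. The general case follows from the estimate $|a_\chi(\sigma)|\le\Delta(\dot\sigma)^{-1/2}\|a\|$. The second claim follows from $b_\chi(t)=\chi(t)\hat b(\chi)$.

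For (3), a partition of unity on $\cQ*\fB$ reduces us to the following situation. The support lies in $\{(y(\rho(\chi)),\chi):\chi\in O\}$ for a local section $y\colon U\to\cQ$ and an open set $O\subseteq\rho\inv(U)$, and some $f$ supported in $q\inv(y(U))$ has $f_\chi\ne0$ for all $\chi\in O$. Then $\xi_\chi=\hat b(\chi)f_\chi$ with $\hat b\in C_c(O)$, and we take $a=fb$.
\end{proof}

We say that $\xi\in H_\chi$ has \emph{left character} $\chi'\in\fB_v$ if $\xi$ vanishes off $\cE^v$ and $\xi(t\sigma)=\chi'(t)\xi(\sigma)$ for $t\in\cF_v$. Suppose in addition that $\xi$ is supported in finitely many sets $\cF\tau$. Then for $\xi'\in H_{\chi'}$ we can form the finite sum
\begin{equation}\label{eq:conv}
(\xi'\star\xi)(\sigma)=\sum_{\dot\tau\in\cQ,\ r(\tau)=r(\sigma),\ s(\tau)=v}\xi'(\tau)\,\xi(\tau\inv\sigma).
\end{equation}

\begin{lemma}\label{lem:left}
Let $n\in A$ and $\chi,\chi'\in\fB$.
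\begin{enumerate}
\item $n_\chi$ has left character $\chi'$ if and only if $(bn)_\chi=\hat b(\chi')n_\chi$ for all $b\in B$.
\item If this holds and $n_\chi$ is supported in finitely many sets $\cF\tau$, then $(an)_\chi=a_{\chi'}\star n_\chi$ for all $a\in A$.
\item If $n\in N(B)$, then $n_\chi\neq0$ exactly when $\chi\in\dom(n)$. In that case $n_\chi$ has left character $\alpha_n(\chi)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $f\in C_c(\cG;\cE)$, Fubini's theorem and approximation of $n$ give
\begin{equation}\label{eq:leftaction}
(fn)_\chi(\sigma)=\int f(\tau)\,n_\chi(\tau\inv\sigma)\,d\lambda^{r(\sigma)}(\tau).
\end{equation}
This proves ``only if'' in (1). Conversely, suppose the identity in (1) holds and $n_\chi(\sigma)\ne0$. Then
\[
\int_{\cS_{r(\sigma)}}b(t)\,n_\chi(t\inv\sigma)\,dt=n_\chi(\sigma)\int_{\cS_{\rho(\chi')}}b(t)\overline{\chi'(t)}\,dt\qquad(b\in C_c(\cS;\cF)).
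\]
This forces $r(\sigma)=\rho(\chi')$ and $n_\chi(t\inv\sigma)=\overline{\chi'(t)}n_\chi(\sigma)$.

For $a=f$, (2) follows by splitting the integral \eqref{eq:leftaction} into cosets $\tau\cF$. For fixed $\sigma$, only finitely many cosets contribute, and they do not depend on $a$. So the formula extends to $A$.

For (3), note that $\|n_\chi\|^2=\phi_\chi(n^*n)$. With $\beta=\hat b(\alpha_n(\chi))$, Equation~\eqref{eq:alpha} gives
\[
\|(bn)_\chi-\beta n_\chi\|^2=\phi_\chi\bigl(n^*(b-\beta)^*(b-\beta)n\bigr)=0.\qedhere
\]
\end{proof}

\section{A criterion for maximality}\label{sec:masa}

\begin{defn}
For $\sigma\in\cE^u_u$, let $\Cl(\sigma)$ be the closure of $\{t\sigma t\inv:t\in\cF_u\}$. We call $\sigma$ \emph{almost central} if $\Cl(\sigma)$ is compact and $\Cl(\sigma)\cap\TT\sigma=\{\sigma\}$.
\end{defn}

For \'etale $\cG$, this means that the $\cF$-conjugacy class of $\sigma$ is finite and injects into $\cG$. In that case the next proposition is a reformulation of the criterion in \cite{DWZ}.

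\begin{prop}\label{prop:masa}
$B$ is maximal Abelian in $A$ if and only if every open subset of $\cE$ consisting of almost central elements is contained in $\cF$.
\end{prop}

We first dualize the definition. For $\sigma\in\cE^u_u$, the formula $\kappa_\sigma(t)=\sigma\inv t\sigma t\inv$ defines a homomorphism from the stabilizer $\cF_u\cap\sigma\cF_u\sigma\inv$ of $\dot\sigma$ to $\cF_u$. It depends only on $\dot\sigma$. Let $C_{\dot\sigma}$ be the closure of its image, and put
\[
Z_{\dot\sigma}=\{\chi\in\fB_u:\chi=1\text{ on }C_{\dot\sigma}\}.
\]

\begin{lemma}\label{lem:dual}
The element $\sigma$ is almost central if and only if $\ind(\dot\sigma)<\infty$ and $Z_{\dot\sigma}$ has nonempty interior in $\fB_u$. In that case $Z_{\dot\sigma}$ is open in $\fB_u$, and $C_{\dot\sigma}$ is compact and meets $\TT$ trivially.
\end{lemma}

\begin{proof}
The cosets are clopen in $\cE_u$. The set $\Cl(\sigma)$ meets exactly those of the form $t\sigma\cF$, and it meets $t\sigma\cF$ in $t\sigma C_{\dot\sigma}t\inv$. So $\sigma$ is almost central if and only if $\ind(\dot\sigma)<\infty$ and $C_{\dot\sigma}$ is compact and meets $\TT$ trivially. By Pontryagin duality, the annihilator of $C_{\dot\sigma}$ has interior if and only if it is open, if and only if $C_{\dot\sigma}$ is compact. It meets $\fB_u$ if and only if $C_{\dot\sigma}$ meets $\TT$ trivially.
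\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:masa}]
By Proposition~\ref{prop:transform}(1) and Lemma~\ref{lem:left}(1), an element $a$ commutes with $B$ if and only if each $a_\chi$ has left character $\chi$. Equivalently, each $a_\chi$ is supported in $\Iso(\cE)$ and is invariant under conjugation by $\cF$.

Assume the condition in the proposition, and let $a$ commute with $B$. If $a_\chi(\sigma)\ne0$, then $\ind(\dot\sigma)<\infty$ because $\|a_\chi\|<\infty$. Also $\chi\in Z_{\dot\sigma}$, because $t\sigma t\inv=\sigma\kappa_\sigma(t)$. The same holds for all nearby $\chi$ in the fiber, so $\sigma$ is almost central by Lemma~\ref{lem:dual}. The set of all such $\sigma$ is open because $\rho$ is open, and hence it lies in $\cF$. Therefore $a=\Phi(a)\in B$.

Now assume the condition fails. As $\cF$ is closed, there is a local section $y$ over a nonempty set $U$ such that $q\inv(y(U))$ consists of almost central elements outside $\cF$. By (B) and Lemma~\ref{lem:cosets}(2), we may shrink $U$ so that local sections $y_1=y,\dots,y_m$ enumerate the orbit of $y(v)$ for every $v\in U$. We claim that $Z=\bigcup_{v\in U}Z_{y(v)}$ has nonempty interior in $\fB$.

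Suppose first that $\cG$ is second countable. The set $\rho\inv(U)\setminus Z$ is open. Indeed, the conditions $\sigma\inv t\sigma\in\cF$ and $\chi(\kappa_\sigma(t))\ne1$ are open in $(\sigma,t,\chi)$, and we can lift $\sigma$ and $t$ as $\chi$ varies. Let $(O_k)$ be a countable base for $\rho\inv(U)$. By Lemma~\ref{lem:dual}, the locally closed sets $\rho(O_k)\setminus\rho(O_k\setminus Z)$ cover $U$. By Baire's theorem one of them has nonempty interior $U'$, and then $\emptyset\ne O_k\cap\rho\inv(U')\subseteq Z$.

Suppose instead that $\cG$ is \'etale. Then each $C_{y(v)}$ is finite, so each of its elements has the form $\kappa_\sigma(t)$. Moving $\sigma$ and $t$ along continuous sections extends this element to a continuous section $c$ of $\cF$ with $c(v')\in C_{y(v')}$ for $v'$ near $v$. Hence $|C_{y(v)}|$ is lower semicontinuous. By (B), over some nonempty open set $U'$ the groups $C_{y(v)}$ are enumerated by continuous sections $c_1,\dots,c_k$. The continuous functions $\chi\mapsto\chi(c_j(\rho(\chi)))$ take values in the $k$th roots of unity. So the nonempty set $Z\cap\rho\inv(U')$ is open, and the claim is proved.

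Choose $f$ supported in $q\inv(y(U))$, and $h\in C_c(\fB)$ supported in the interior of $Z$, so that $h(\chi)f_\chi$ is not always zero. Put
\[
\xi_\chi(t\sigma t\inv)=h(\chi)f_\chi(\sigma)\qquad\text{for }\dot\sigma=y(\rho(\chi)),\ t\in\cF_{\rho(\chi)},
\]
and let $\xi$ vanish elsewhere. This is well defined by the definition of $Z$, and $\xi_\chi\in H_\chi$. By lifting $t$ one sees that $\xi$ is continuous over the open set $\bigcup_jy_j(U)$. Its modulus is supported in the compact set $\{(y_j(\rho(\chi)),\chi):\chi\in\supp h,\ j\le m\}$. So Proposition~\ref{prop:transform}(3) yields $a\in A$ with $a_\chi=\xi_\chi$. This element is nonzero, commutes with $B$, and satisfies $\Phi(a)=0$.
\end{proof}

The next lemma is the only way in which maximality enters the study of normalizers.

\begin{lemma}\label{lem:intertwiner}
Suppose $B$ is maximal Abelian. Let $K\subseteq\fB$ be compact, and let $\alpha\colon K\to\fB$ be continuous and injective. Let $I(\alpha)$ be the set of $n\in A$ such that $n_\chi=0$ for $\chi\notin K$ and $n_\chi$ has left character $\alpha(\chi)$ for $\chi\in K$. Then $I(\alpha)\subseteq N(B)$, and $n^*n',\,n'n^*\in B$ for all $n,n'\in I(\alpha)$.
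\end{lemma}

\begin{proof}
If $b,b'\in B$ satisfy $\hat b\circ\alpha=\hat b'|_K$, then $bn=nb'$ and $b^*n=n(b')^*$ for $n\in I(\alpha)$. Hence $n^*n'$ commutes with $b'$, and $n'n^*$ commutes with $b$. By Tietze's theorem, either one of $b,b'$ can be prescribed arbitrarily. So $n^*n',n'n^*\in B$. It follows that $n^*bn=n^*nb'$ and $nb'n^*=bnn^*$ lie in $B$.
\end{proof}

\section{Characterizing the Cartan property}\label{sec:cartan}

For $\tau\in\cE^v_u$, the Abelian group $\cF_v\times\cF_u$ acts transitively on $\cF\tau\cF$, so all points of this double coset have the same stabilizer. Let $\cT\subseteq\cE^3$ be the set of triples that lie in a common double coset. The formula
\begin{equation}\label{eq:bracket}
[t\tau t',\tau,\eta]=t\eta t'\qquad(t\in\cF_{r(\tau)},\ t'\in\cF_{s(\tau)})
\end{equation}
therefore defines a map $\cT\to\cE$. It is the operation $\sigma-\tau+\eta$ of a torsor.

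\begin{defn}\label{def:cc}
A \emph{frame} over an open set $U\subseteq\cG\z$ is a family of local sections $y_1,\dots,y_m\colon U\to\cQ$ such that the points $y_1(v),\dots,y_m(v)$ are distinct for all $v\in U$, and form an $\cS$-orbit for all $v$ in a dense subset of $U$. We say that $\cF$ is \emph{continuously commensurated} in $\cE$ if
\begin{enumerate}[label=\textup{(C\arabic*)}]
\item every point of $\cQ$ lies on a frame, and
\item the map $[\cdot,\cdot,\cdot]\colon\cT\to\cE$ extends continuously to the closure of $\cT$ in $\cE^3$.
\end{enumerate}
\end{defn}

\begin{thm}\label{thm:cartan}
Under Assumptions \textup{(a)--(c)}, $C^*_r(\cS;\cF)$ is a Cartan subalgebra of $C^*_r(\cG;\cE)$ if and only if the following conditions hold.
\begin{enumerate}
\item $\cS$ is closed and $\cF$ is a bundle of Abelian groups.
\item Every open subset of $\cE$ consisting of almost central elements lies in $\cF$.
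\item $\cF$ is continuously commensurated in $\cE$.
\end{enumerate}
\end{thm}

\begin{rmk}\label{rmk:constant}
Condition (3) holds whenever $\ind$ is finite and locally constant, and in particular when $\cS$ is normal. Indeed, Lemma~\ref{lem:cosets}(2) then provides frames that form an orbit at every point, and it follows that $\cT$ is closed. For continuity, let $(\sigma_i,\tau_i,\eta_i)\to(t\tau t',\tau,\eta)$ in $\cT$, and lift $t$ to $t_i\in\cF_{r(\tau_i)}$. Then $t_i':=(t_i\tau_i)\inv\sigma_i$ converges to $t'$, so it eventually lies in $\cF$. Thus $[\sigma_i,\tau_i,\eta_i]=t_i\eta_it_i'\to t\eta t'$.
\end{rmk}

For a group, $\cQ$ is discrete. Since being almost central depends only on the coset, the theorem takes the following form.

\begin{cor}\label{cor:groups}
Let $\cG$ be a discrete or second countable locally compact group, and let $\cS$ be an open subgroup. Then $B$ is Cartan in $A$ if and only if $\cF$ is Abelian, $\cF$ contains every almost central element, and $[\cS:\cS\cap g\cS g\inv]<\infty$ for all $g\in\cG$.
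\end{cor}

By Propositions~\ref{prop:elementary} and~\ref{prop:masa}, Theorem~\ref{thm:cartan} reduces to the assertion that a maximal Abelian $B$ is regular if and only if (C1) and (C2) hold. We prove this in the lemmata that fill the rest of the section.

Given a frame, put $D_v=q\inv\{y_1(v),\dots,y_m(v)\}$. Any set of this form is called a \emph{block}, and $m(D)$ denotes the number of cosets $\sigma\cF$ in a block $D$. For instance, each $\cF_u$ is a block.

\begin{lemma}\label{lem:blocks}
Assume \textup{(C1)}.
\begin{enumerate}
\item The blocks partition $\cE$. Each block is a union of double cosets, and $r$, $s$, and $\Delta$ are constant on it.
\item A finite tuple lies in one block if and only if it is a limit of tuples each of which lies in one double coset.
\item If $D$ is a block, so is $D\inv$. In particular, $D$ is a finite union of sets $\cF\tau$.
\end{enumerate}
\end{lemma}

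\begin{proof}
Fix a frame over $U$. Suppose some point in the orbit of $y_j(u)$ is not among the $y_i(u)$. By Lemma~\ref{lem:cosets}, the same is then true for all $v$ near $u$, which contradicts the density in Definition~\ref{def:cc}. So each $D_v$ is a union of double cosets.

Let a tuple in $D_u$ be given. Choose $v_i\to u$ such that each $D_{v_i}$ is a double coset, and lift the tuple along $v_i$. The lifts eventually lie in $D_{v_i}$, because the sets $y_j(U)$ are open. Conversely, suppose tuples lying in double cosets converge, and one entry of the limit lies in $D_u$. Then the tuples eventually lie in $\bigcup_{v\in U}D_v$. This set is closed in $s\inv(U)$, so the whole limit lies in $D_u$. This proves (2), and shows that two blocks which meet are equal. The remaining claims follow from (2), by continuity of $r$, $s$, $\Delta$, and inversion.
\end{proof}

Assume for the moment that (C1) and (C2) hold. By Lemma~\ref{lem:blocks}(2), the bracket extends to a continuous operation $D^3\to D$ on each block. Equation~\eqref{eq:bracket} passes to the limit, and so do the torsor identities
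\[
[\tau,\tau,\eta]=\eta,\qquad[\sigma,\tau,\eta]=[\eta,\tau,\sigma],\qquad[[\sigma,\tau,\eta],\tau',\eta']=[\sigma,\tau,[\eta,\tau',\eta']].
\]
Thus, for any $\tau\in D\subseteq\cE^v_u$, the operation $\sigma+\eta:=[\sigma,\tau,\eta]$ makes $D$ a locally compact Abelian group $(D,\tau)$ with identity $\tau$. In this group $[\sigma,\tau',\eta]=\sigma-\tau'+\eta$, and $(t,t')\mapsto t\tau t'$ is a homomorphism. The map $t\mapsto\tau t$ identifies $\cF_u$ with an open subgroup of index $m(D)$, whose cosets are the sets $\eta\cF$.

\begin{defn}\label{def:affine}
An \emph{affine character} of a block $D\subseteq\cE^v_u$ is a continuous equivariant function $\omega\colon D\to\TT$ such that
\[
\omega([\sigma,\tau,\eta])=\omega(\sigma)\overline{\omega(\tau)}\omega(\eta)\qquad(\sigma,\tau,\eta\in D).
\]
Its \emph{range} $r(\omega)\in\fB_v$ and \emph{source} $s(\omega)\in\fB_u$ are determined by
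\[
\omega(t\sigma t')=r(\omega)(t)\;\omega(\sigma)\;s(\omega)(t').
\]
We write $\Omega$ for the set of affine characters of all blocks.
\end{defn}

The affine characters of $D$ are the unimodular multiples of the equivariant characters of $(D,\tau)$. Extended by zero, $\omega$ is a vector in $H_{s(\omega)}$ with left character $r(\omega)$, and $\|\omega\|^2=m(D)\Delta(D)$. Inversion respects the bracket, so $\omega^*(\sigma):=\overline{\omega(\sigma\inv)}$ is an affine character of $D\inv$ with source $r(\omega)$. Each $\chi\in\fB_u$ has exactly $m(D)$ extensions to $(D,\tau)$, and they differ by the characters of a finite group. The orthogonality relations give the following.

\begin{lemma}\label{lem:basis}
Assume \textup{(C1)} and \textup{(C2)}. Up to scalars, the affine characters with source $\chi$ form an orthogonal basis of $H_\chi$. Exactly $m(D)$ of them belong to each block $D\subseteq\cE_{\rho(\chi)}$.\qed
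\end{lemma}

\begin{lemma}\label{lem:family}
Assume \textup{(C1)} and \textup{(C2)}. Fix a frame over $U$, and let $\omega$ be an affine character of $D_u$ with source $\chi_0$. For $\chi$ in a neighborhood $O$ of $\chi_0$, there are affine characters $\omega_\chi$ of $D_{\rho(\chi)}$ with source $\chi$, such that $\omega_{\chi_0}=\omega$ and $(\sigma,\chi)\mapsto\omega_\chi(\sigma)$ is continuous on $\cE*O$.
\end{lemma}

\begin{proof}
Choose $f$ supported in $\bigcup_{v\in U}D_v$ with $f_{\chi_0}=\omega$. For $\chi$ near $\chi_0$, the function $f_\chi$ has no zero on $D_{\rho(\chi)}$; let $e_\chi=f_\chi/|f_\chi|$ there. Take $\sigma,\tau,\eta$ in the cosets $y_i(v),y_1(v),y_j(v)$, respectively, where $v=\rho(\chi)$. Then $[\sigma,\tau,\eta]$ lies in $y_{i\oplus j}(v)$ for an Abelian group law $\oplus$ on $\{1,\dots,m\}$ with identity $1$. Put
\[
c_{ij}(\chi)=e_\chi(\sigma)\,\overline{e_\chi(\tau)}\,e_\chi(\eta)\,\overline{e_\chi([\sigma,\tau,\eta])}.
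\]
This does not depend on the representatives, since $[\sigma t_1,\tau t_2,\eta t_3]=[\sigma,\tau,\eta]t_1t_2\inv t_3$. Lifting the representatives and using (C2), we see that $\oplus$ is constant for $v$ near $u$ and that $c_{ij}$ is continuous. Moreover, $c_{ij}(\chi_0)=1$ and $c_{1j}=1$.

Let $z_1=1$ and $z_2,\dots,z_m\in\TT$. The function equal to $z_ie_\chi$ on the $i$th coset is an affine character if and only if
\begin{equation}\label{eq:solve}
z_i\,z_j\,c_{ij}(\chi)\,\overline{z_{i\oplus j}}=1\qquad\text{for all }i,j.
\end{equation}
By Lemma~\ref{lem:basis}, this system has a solution for every $\chi$. Taking the product over $j$ shows that every solution satisfies $z_i^m\prod_jc_{ij}(\chi)=1$. Near $\chi_0$, let $z_i(\chi)$ be the continuous solution of this last equation that is close to $1$. It differs from a solution of \eqref{eq:solve} by $m$th roots of unity. So the left side of \eqref{eq:solve}, evaluated at $z(\chi)$, is an $m$th root of unity. It is also continuous and equals $1$ at $\chi_0$. Hence $z(\chi)$ solves \eqref{eq:solve} near $\chi_0$, and this defines $\omega_\chi$.
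\end{proof}

For such a family and $h\in C_c(O)$, Proposition~\ref{prop:transform}(3) provides an element $n^h\in A$ with $(n^h)_\chi=h(\chi)\omega_\chi$.

\begin{lemma}\label{lem:sufficient}
Assume \textup{(C1)} and \textup{(C2)}, and that $B$ is maximal Abelian. If $O$ is small enough, then $n^h\in N(B)$ for all $h\in C_c(O)$. Moreover, $B$ is regular.
\end{lemma}

\begin{proof}
Put $\alpha(\chi)=r(\omega_\chi)$ and $n=n^h$. Wherever $h(\chi)\ne0$, we have
\[
\hat b(\alpha(\chi))=\phi_\chi(\Phi(n^*bn))/\phi_\chi(\Phi(n^*n)).
\]
So $\alpha$ is continuous on $O$. By Lemma~\ref{lem:intertwiner}, the first claim follows once $\alpha$ is injective near $\chi_0$.

Apply the same construction to $\omega^*$, obtaining $\alpha'$ and $n'=n^{h'}$ near $\alpha(\chi_0)$. Choose $h(\chi_0)=h'(\alpha(\chi_0))=1$. Lemma~\ref{lem:left}(2) applies by Lemma~\ref{lem:blocks}(3). Taking $a=n'$ and $a=bn'$ there, we see that $(n'n)_\chi$ has left character $\alpha'(\alpha(\chi))$ for $\chi$ near $\chi_0$. We also get
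\[
(n'n)_{\chi_0}(u)=(\omega^*\star\omega)(u)=m(D_u\inv)>0 .
\]
So for $\chi$ near $\chi_0$, the restriction of $(n'n)_\chi$ to $\cF_{\rho(\chi)}$ is a nonzero multiple of $\chi$. Its left character must then be $\chi$. Thus $\alpha'\circ\alpha=\mathrm{id}$ near $\chi_0$.

For regularity, note that $AB$ is dense in $A$. By partitions of unity, it suffices to show that $fb\in\operatorname{span}N(B)$ when $f$ is supported in $\bigcup_{v\in U}D_v$ for some frame, and $\hat b$ has compact support in a sufficiently small neighborhood of a given $\chi_0$. If $\rho(\chi_0)\notin s(\supp f)$, we can arrange that $fb=0$. Otherwise, extend the $m$ orthogonal affine characters of $D_{\rho(\chi_0)}$ with source $\chi_0$ to families $\omega^1_\chi,\dots,\omega^m_\chi$. Near $\chi_0$ no two of them are proportional, so they remain orthogonal. Hence
\[
(fb)_\chi=\sum_{j=1}^mh_j(\chi)\,\omega^j_\chi,\qquad h_j(\chi)=\hat b(\chi)\,\frac{\langle\omega^j_\chi,f_\chi\rangle}{\|\omega^j_\chi\|^2}.
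\]
Each $h_j$ is continuous with support in $\supp\hat b$. So $fb$ is a sum of $m$ normalizers.
\end{proof}

We turn to the converse, where the blocks have to be recovered from the normalizers.

\begin{lemma}\label{lem:C1}
Suppose $B$ is Cartan. Then \textup{(C1)} holds. For $n\in N(B)$ and $\chi\in\dom(n)$, the function $|n_\chi|$ is a positive multiple of the indicator function of a block.
\end{lemma}

\begin{proof}
For $n\in N(B)$, define a continuous function on $\cQ*\dom(n)$ by
\[
p_n(\dot\sigma,\chi)=\Delta(\dot\sigma)\,|n_\chi(\sigma)|^2/\phi_\chi(n^*n).
\]
Each $p_n(\cdot,\chi)$ is a probability distribution, and it is constant on orbits by Lemma~\ref{lem:left}(3). By regularity, for each $(y,\chi)\in\cQ*\fB$ there is an $n$ with $p_n(y,\chi)>0$. So all orbits are finite. Call $y$ \emph{generic} if $\ind$ is constant near $y$. By (B), the generic points form a dense open set.

We claim that if $y$ is generic and $p_n(y,\chi_0)>0$, then $p_n(\cdot,\chi_0)$ is the uniform distribution on $\cS y$. Take sections $y_1,\dots,y_m$ over $U$ as in Lemma~\ref{lem:cosets}(2). After multiplying $n$ on the right by an element of $B$, we may assume that $n\in I(\alpha)$. Here $\alpha$ is the restriction of the original $\alpha_n$ to a compact subset of $\rho\inv(U)$, and $n_{\chi_0}$ is unchanged. By Proposition~\ref{prop:transform}(3), there is $n'\in A$ such that $n'_\chi$ equals $n_\chi$ on the cosets $y_j(\rho(\chi))$ and vanishes elsewhere. These cosets form a double coset, so $n'\in I(\alpha)$. By Lemma~\ref{lem:intertwiner}, $n^*n'\in B$. The identity $n(n^*n')=(nn^*)n'$ now gives
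\[
\|n'_{\chi_0}\|^2\,n_{\chi_0}=\phi_{\alpha(\chi_0)}(nn^*)\,n'_{\chi_0}.
\]
As $n'_{\chi_0}\ne0$, the claim follows.

Now let $y$ be arbitrary and suppose $p_n(y,\chi_0)>0$. Let $y_1$ be a local section through $y$. Since $\rho$ is open, the $\chi$ for which $y_1(\rho(\chi))$ is generic are dense near $\chi_0$. For those close to $\chi_0$, the claim shows that $p_n(y_1(\rho(\chi)),\chi)$ is the reciprocal of an integer. Such reciprocals form a closed discrete subset of $(0,\infty)$. So this function has a constant value $1/m$ near $\chi_0$. For a dense set of $\chi$ near $\chi_0$, the distribution $p_n(\cdot,\chi)$ therefore takes only the values $0$ and $1/m$. By continuity along local sections, the same holds at $\chi_0$. Thus $p_n(\cdot,\chi_0)$ is uniform on exactly $m$ points.

Extend these points to disjoint local sections $y_1,\dots,y_m$. For $\chi$ in a small open neighborhood $O$ of $\chi_0$, all the numbers $p_n(y_j(\rho(\chi)),\chi)$ are positive. If $v\in\rho(O)$ and $y_1(v)$ is generic, then the orbit of $y_1(v)$ has $m$ points and contains every $y_j(v)$. So $y_1,\dots,y_m$ is a frame over $\rho(O)$. This proves (C1), and it proves the second assertion because $\Delta$ is constant on blocks.
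\end{proof}

Let $\omega_{n,\chi}$ be the function $n_\chi/|n_\chi|$ on the block that supports $n_\chi$.

\begin{lemma}\label{lem:C2}
Suppose $B$ is Cartan. Then \textup{(C2)} holds, and each $\omega_{n,\chi}$ is an affine character with source $\chi$ and range $\alpha_n(\chi)$.
\end{lemma}

\begin{proof}
Let $(\sigma_i,\tau_i,\eta_i)\in\cT$ converge to $(\sigma,\tau,\eta)$. The limit lies in a block $D_u$ of some frame. Put $\zeta_i=[\sigma_i,\tau_i,\eta_i]$ and $v_i=s(\zeta_i)$. By Lemma~\ref{lem:left}(3) and \eqref{eq:bracket},
\begin{equation}\label{eq:parallelogram}
n_\chi(\zeta_i)\,n_\chi(\tau_i)=n_\chi(\sigma_i)\,n_\chi(\eta_i)\qquad(n\in N(B),\ \chi\in\fB_{v_i}).
\end{equation}
Eventually $\zeta_i\in D_{v_i}$. After passing to a subnet, $\dot\zeta_i=y_l(v_i)$ for a fixed $l$, and $\zeta_i=\nu_it_i$ with $\nu_i\to\nu\in D_u$ and $t_i\in\cF_{v_i}$. For $\chi\in\fB_u$, choose $n\in N(B)$ such that $n_\chi$ has support $D_u$, and put
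\[
F(\chi)=\frac{n_\chi(\sigma)\,n_\chi(\eta)}{n_\chi(\tau)\,n_\chi(\nu)}.
\]
By \eqref{eq:parallelogram}, $\chi_j(t_j)\to F(\chi)$ whenever $\chi_j\in\fB_{v_j}$ converges to $\chi$ along a subnet. Such subnets exist because $\rho$ is open. So $F$ is $\TT$-valued and independent of $n$, and its formula shows that it is continuous. By Lemma~\ref{lem:compact}, a subnet of $(\zeta_i)$ converges to some $\zeta\in D_u$.

Lifting $\chi$ and taking limits in \eqref{eq:parallelogram}, we obtain
\begin{equation}\label{eq:limit}
n_\chi(\zeta)\,n_\chi(\tau)=n_\chi(\sigma)\,n_\chi(\eta)\qquad(n\in N(B),\ \chi\in\fB_u).
\end{equation}
On $D_u$, the function $n_\chi$ vanishes either everywhere or nowhere. So $(\sigma,\tau,\eta)$ determines all the numbers $n_\chi(\zeta)$, and by regularity all the numbers $f_\chi(\zeta)$ for $f\in C_c(\cG;\cE)$. These determine the coset of $\zeta$. They then determine $\zeta$ itself, because $\fB_u$ separates the points of $\cF_u$.

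This argument applies to every subnet of the original net. So $\zeta_i$ converges, and the limit depends only on $(\sigma,\tau,\eta)$. A map from a dense subset into a regular space extends continuously if it has a limit at every point \cite[Chapter I, \S8.5]{Bou}. This gives (C2), and \eqref{eq:limit} says that $\omega_{n,\chi}$ is affine.
\end{proof}

Lemmata~\ref{lem:sufficient}, \ref{lem:C1}, and~\ref{lem:C2} complete the proof of Theorem~\ref{thm:cartan}.

\section{Computing the Weyl groupoid and twist}\label{sec:weyl}

In this section and the next, $B$ is Cartan in $A$. For an affine character $\omega$ of a block $D\subseteq\cE_u$, let
\begin{equation}\label{eq:functional}
\phi_\omega(f)=\bigl(m(D)\Delta(D)\bigr)^{-1/2}\int_Df\,\overline\omega\,d\lambda_u\qquad(f\in C_c(\cG;\cE)).
\end{equation}
We give $\Omega$ the weakest topology that makes all the functions $\omega\mapsto\phi_\omega(f)$ continuous. The circle acts on $\Omega$ by scalar multiplication. Note that $\fB\subseteq\Omega$.

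\begin{thm}\label{thm:weyl}
Suppose $C^*_r(\cS;\cF)$ is a Cartan subalgebra of $C^*_r(\cG;\cE)$.
\begin{enumerate}
\item If $\omega,\omega'\in\Omega$ and $s(\omega')=r(\omega)$, then the convolution $\omega'\star\omega$ of \eqref{eq:conv} is a positive multiple of an affine character, denoted $\omega'\omega$. With this product and the inverse $\omega\mapsto\omega^*$, the space $\Omega$ is a topological groupoid with unit space $\fB$.
\item The map $\psi\colon\Sigma_{(A,B)}\to\Omega$, $\llbracket n,\chi\rrbracket\mapsto\omega_{n,\chi}$, is a $\TT$-equivariant isomorphism of topological groupoids. In particular, $\cG_{(A,B)}\cong\Omega/\TT$.
\item The transform $f\mapsto(\omega\mapsto\phi_\omega(f))$ extends to an isomorphism
\[
\bigl(C^*_r(\cG;\cE),\,C^*_r(\cS;\cF)\bigr)\cong\bigl(C^*_r(\Omega/\TT;\Omega),\,C_0(\fB)\bigr).
\]
\end{enumerate}
\end{thm}

\begin{proof}
Since $(nb)_\chi=\hat b(\chi)n_\chi$, the map $\psi$ is well defined. It is clearly $\TT$-equivariant, and it is surjective by Lemma~\ref{lem:sufficient}. For injectivity, suppose $\omega_{n,\chi_0}=\omega_{n',\chi_0}$ and put $b=\Phi(n^*n')$. Then $\hat b(\chi)=\langle n_\chi,n'_\chi\rangle$, so $\hat b(\chi_0)>0$. Whenever $\hat b(\chi)\ne0$, Lemma~\ref{lem:basis} shows that $n_\chi$ and $n'_\chi$ are proportional, so that $\|n_\chi\|^2n'_\chi=\hat b(\chi)n_\chi$. Hence $n'(n^*n\,b)=nb^2$, and so $\llbracket n,\chi_0\rrbracket=\llbracket n',\chi_0\rrbracket$.

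The map $\psi$ sends the unit $\chi$ to $\chi$, and it preserves ranges and sources by Lemma~\ref{lem:C2}. Lemma~\ref{lem:left}(2) gives
\[
(n'n)_\chi=n'_{\alpha_n(\chi)}\star n_\chi .
\]
So the product transported by $\psi$ is the one described in (1). If $s(\omega)\in\fB_u$, then $(\omega^*\star\omega)(u)>0$. Thus $\omega^*\omega$ is an affine character of $\cF_u$ with value $1$ at $u$, that is, a unit.

Next, $\phi_\omega(f)=\langle\omega,f_{s(\omega)}\rangle/\|\omega\|$. So $\phi_\omega$ extends to a functional of norm at most $1$ on $A$, and
\begin{equation}\label{eq:match}
\phi_{\omega_{n,\chi}}(a)=\phi_\chi(\Phi(n^*a))\,\phi_\chi(n^*n)^{-1/2}.
\end{equation}
This shows that $\psi$ is continuous. Conversely, let $\omega_i\to\omega_{n,\chi}$ and put $\chi_i=s(\omega_i)$. The functionals $\phi_{\omega_i}$ converge pointwise on $A$, so $\phi_{\omega_i}(n)\to\phi_\chi(n^*n)^{1/2}>0$. From $\phi_{\omega_i}(nb)=\phi_{\omega_i}(n)\hat b(\chi_i)$ we get $\chi_i\to\chi$. Eventually $\omega_i$ is not orthogonal to $n_{\chi_i}$, so $\omega_i=z_i\omega_{n,\chi_i}$ with $z_i\in\TT$. Then $\phi_{\omega_i}(n)=\bar z_i\phi_{\chi_i}(n^*n)^{1/2}$ gives $z_i\to1$. This holds for every representative $n$, so $\psi\inv$ is continuous. We have proved (1) and (2). Part (3) follows by comparing \eqref{eq:match} with \eqref{eq:renault}.
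\end{proof}

\begin{rmk}\label{rmk:normal}
If $\cS$ is normal, the blocks are the cosets. The affine characters are the functions $\omega_{\sigma,\chi}\colon\sigma t\mapsto\chi(t)$, and $r(\omega_{\sigma,\chi})=\chi(\sigma\inv\cdot\sigma)$. They depend continuously on $(\sigma,\chi)\in\cE*\fB$ and satisfy
\[
\omega_{\sigma',\chi'}\,\omega_{\sigma,\chi}=\omega_{\sigma'\sigma,\chi},\qquad\omega_{\sigma t,\chi}=\overline{\chi(t)}\,\omega_{\sigma,\chi}.
\]
So $\Omega/\TT=(\cG/\cS)\ltimes\fB$. Up to the convention for equivariance, this is \cite[Theorem 4.7]{DGN} and \cite[Theorem A]{Duw}.
\end{rmk}

\begin{rmk}
If $\cG$ is a group, the blocks are the double cosets. An affine character of $\cF\sigma\cF$ is determined up to a scalar by its range and source. So the Weyl groupoid is
\[
\bigsqcup_{\cF\sigma\cF}\bigl\{(\chi',\chi)\in\fB\times\fB:\chi'(t)=\chi(\sigma\inv t\sigma)\text{ for all }t\in\cF\cap\sigma\cF\sigma\inv\bigr\}.
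\]
\end{rmk}

The failure of normality is caused entirely by the twist.

\begin{cor}\label{cor:untwisted}
If $C^*_r(\cS)$ is Cartan in the untwisted algebra $C^*_r(\cG)$, then $\cS$ is normal.
\end{cor}

\begin{proof}
Here $\cE=\cG\times\TT$. The homomorphism $\epsilon(g,z)=\bar z$ respects the bracket on double cosets, and hence on blocks. So its restriction $\omega$ to a block $D$ is an affine character. Every nonzero term of $(\omega^*\star\omega)(\sigma)$ equals $\epsilon(\sigma)$, so $\omega^*\star\omega$ has support $D\inv D$. Since $\omega^*\omega$ is a unit, $D\inv D\subseteq\cF$. In particular, $\sigma\inv\cF\sigma\subseteq\cF$ for all $\sigma\in D$.
\end{proof}

\begin{cor}\label{cor:diagonal}
The Cartan subalgebra $B$ is a $C^*$-diagonal if and only if, for every $\sigma\in\Iso(\cE)\setminus\cF$, the set $\Cl(\sigma)$ contains $z\sigma$ for some $z\ne1$.
\end{cor}

\begin{proof}
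Let $D$ be the block of $\sigma\in\Iso(\cE)$. Then $\Cl(\sigma)$ is a closed subgroup of $(D,\sigma)$. An equivariant character $\omega$ of $(D,\sigma)$ satisfies $r(\omega)=s(\omega)$ if and only if it is trivial on $\Cl(\sigma)$. By Pontryagin duality, such a character exists if and only if $\Cl(\sigma)\cap\TT\sigma=\{\sigma\}$. Its class in $\Omega/\TT$ is a unit if and only if $\sigma\in\cF$.
\end{proof}

\section{Cocycles for the Weyl twist}\label{sec:cocycle}

Let $\cD$ be the set of blocks, with the quotient topology from $\cE$, and write $D_\omega$ for the block of $\omega\in\Omega$. When $\cS$ is normal, $\cD=\cG/\cS$. When $\cG$ is a group, $\cD$ is discrete, so part (1) below always applies. Since $\cF$ is clopen, any continuous section of $\cE\to\cD$ can be modified so that it sends $\cF_u$ to $u$. We assume this normalization.

\begin{thm}\label{thm:cocycle}
\begin{enumerate}
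\item Let $\fs\colon\cD\to\cE$ be a continuous section, and put $F(\omega)=\omega(\fs(D_\omega))$. Then the Weyl twist is defined by the continuous $2$-cocycle
\[
C^{\fs}(\TT\omega',\TT\omega)=F(\omega'\omega)\,\overline{F(\omega')}\,\overline{F(\omega)}.
\]
\item Suppose $\cG$ is \'etale and $\cS$ is normal with torsion-free fibers. Then the Weyl twist is defined by a continuous $2$-cocycle if and only if $\cE\to\cG/\cS$ has a continuous section.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Locally, the elements of $\Omega$ are $z\omega_{n,\chi}$, and the block of such an element is $D_{\rho(\chi)}$ for a fixed frame. So $F$ is continuous by Proposition~\ref{prop:transform}(2). As $F(z\omega)=zF(\omega)$, the map $\omega\mapsto(\TT\omega,F(\omega))$ is a homeomorphism onto $(\Omega/\TT)\times\TT$. It carries the product of $\Omega$ to the product twisted by $C^\fs$.

(2) One direction is (1). For the other, a cocycle yields a continuous map $F\colon\Omega\to\TT$ with $F(z\omega)=zF(\omega)$. In the notation of Remark~\ref{rmk:normal}, put $F_\sigma(\chi)=F(\omega_{\sigma,\chi})$. Then $F_{\sigma t}(\chi)=\overline{\chi(t)}F_\sigma(\chi)$.

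Each $\fB_u$ is a coset of the compact connected group $\widehat{\cS_u}$; let $\mu_u$ be its invariant probability measure. By van Kampen's theorem \cite{vK}, a continuous $\TT$-valued function on a compact connected Abelian group is the product of a unique character and a function $e^{i\theta}$ with $\theta$ real and continuous. So a continuous $\TT$-valued function on $\fB_u$ is uniquely of the form $\chi(t)e^{i\theta(\chi)}$ with $t\in\cF_u$ and $\int\theta\,d\mu_u=0$. Consequently, each coset $y$ contains exactly one element $\fs(y)$ such that $F_{\fs(y)}=e^{i\theta}$ with $\theta$ continuous of mean zero.

To see that $\fs$ is continuous at $y$, let $v\mapsto\sigma(v)$ be a continuous local section of $s\colon\cE\to\cG\z$ through $\fs(y)$. Extend $\theta$ continuously to $\fB$. The map $\rho$ is proper, because $C_0(\cG\z)\subseteq B$. So $F_{\sigma(v)}e^{-i\theta}$ is uniformly close to $1$ on $\fB_v$ for $v$ in a neighborhood $U$ of $s(y)$. Hence $F_{\sigma(v)}=e^{i\theta'}$ on $\fB_v$ for a continuous real function $\theta'$ on $\rho\inv(U)$. The measures $\mu_v$ depend continuously on $v$, since $\int\hat b\,d\mu_v=b(v)$ for $b\in C_c(\cS;\cF)$. Therefore
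\[
\fs\bigl(q(\sigma(v))\bigr)=\exp\Bigl(-i\int\theta'\,d\mu_v\Bigr)\,\sigma(v)
\]
is continuous in $v$.
\end{proof}

\begin{rmk}
Part (2) can fail when $\cS$ has torsion. Let $\ZZ$ act on $\TT$ by an irrational rotation, and let $\beta\colon\ZZ\ltimes\TT\to\TT$ be the homomorphism with $\beta(1,x)=x$. Put
\[
\cG=\{(\gamma,w)\in(\ZZ\ltimes\TT)\times\TT:w^2=\beta(\gamma)\},
\]
with the trivial twist, and let $\cS=\Iso(\cG)$. There is no continuous section, as $\TT$ has no continuous square root. But the Weyl groupoid is a disjoint union of circles, so every twist over it comes from a continuous cocycle.
\end{rmk}

\section{Examples}\label{sec:examples}

\begin{example}[No normal subgroup suffices]\label{ex:rotation}
Let $\theta$ be rational with denominator $N$, and let $\Gamma\le\mathrm{SL}_2(\ZZ)$. Give $\cG=\ZZ^2\rtimes\Gamma$ the cocycle
\[
c\bigl((x,g),(x',g')\bigr)=e^{\pi i\theta\det(x,gx')},
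\]
so that $A=A_\theta\rtimes_r\Gamma$. Lifts of $x,x'\in\ZZ^2$ have commutator $e^{2\pi i\theta\det(x,x')}$. Take $\cS=\ZZ\times N\ZZ$. Then $\cF$ is Abelian, and $\cS$ has finite index in the normal subgroup $\ZZ^2$. If $g\ne1$, then $(x,g)$ has infinitely many $\cS$-conjugates. If $x\in\ZZ^2\setminus\cS$, then its lifts have a nontrivial scalar commutator with the lifts of $(1,0)$. So $B$ is Cartan by Corollary~\ref{cor:groups}.

Now let $\Gamma=\mathrm{SL}_2(\ZZ)$ and let $N$ be prime. A normal Abelian subgroup $\cS'$ of $\cG$ has image in $\{\pm1\}\subseteq\Gamma$. If it contained some $(x,-1)$, it would contain $2\ZZ^2$ and would not be Abelian. So $\cS'$ is an invariant subgroup of $\ZZ^2$, that is, $\cS'=k\ZZ^2$. If its preimage in $\cE$ is Abelian, then $N$ divides $k$. Its algebra is then central in $A_\theta$, and hence is not maximal Abelian. Thus no normal subgroup gives a Cartan subalgebra.
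\end{example}

\begin{example}[A diagonal from a subgroup with trivial core]
Let $p$ be an odd prime, and let $T(x)=(1+p)x+1$ on the $p$-adic integers $\ZZ_p$. Let $W\in C(\ZZ_p)\rtimes_T\ZZ$ be the canonical unitary, so that $W\inv fW=f\circ T$. For a character $e$ of $\ZZ_p$,
\[
W^{-k}eW^k=e\Bigl(\frac{(1+p)^k-1}{p}\Bigr)\,e^{(1+p)^k}.
\]
So the unitaries $zeW^k$ form a twist $\cE$ over a discrete group $\widehat{\ZZ_p}\rtimes\ZZ$. Take $\cS=\ZZ$. Recall that $(1+p)^k-1$ has $p$-adic valuation one more than that of $k$. If $e$ has order $p^j>1$, it follows that the coset $e\cF$ has stabilizer $p^{j-1}\ZZ$. It also follows that conjugation by $W^{p^{j-1}}$ multiplies $e$ by a scalar different from $1$. By Corollaries~\ref{cor:groups} and~\ref{cor:diagonal}, $B$ is a $C^*$-diagonal. Here $\ind$ is unbounded, and $\cS$ contains no nontrivial normal subgroup of $\cG$.
\end{example}

\begin{example}[Both (C1) and (C2) are needed]\label{ex:bundle}
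Let $\zeta=e^{2\pi i/9}$. On $\ell^2(\ZZ/9)$, let $e_l$ be multiplication by $x\mapsto\zeta^{lx}$. For $a\in\{0,1,2\}$, let $T_a$ be the permutation $x\mapsto(1+3a)x+1$. The unitaries $ze_lT_a^k$ form a group $E_a$, because
\[
T_a\inv e_lT_a=\zeta^le_{(1+3a)l},\qquad T_a^{-3}e_lT_a^3=\zeta^{3l}e_l .
\]
The three groups generate a twist $E$ over a finite group. Fix $a$. Let $\cE\subseteq[-1,1]\times E$ be the open subbundle with fiber $E_a$ over $v<0$, fiber $\{ze_l\}$ over $0$, and fiber $E_1$ over $v>0$. It is a twist over an \'etale bundle of finite groups. Let $\cF$ consist of the scalar multiples of permutations in $\cE$. It is clopen and Abelian. The relations above show that no element outside $\cF$ over $v\ne0$ is almost central. So $B$ is maximal Abelian, and $\ind\le3$. We have $\cQ=[-1,1]\times\ZZ/9$.

\emph{If $a=1$, then $B$ is Cartan.} The orbits over $v\neq0$ do not depend on $v$, which gives (C1). The homomorphism $E_1\to\langle T_1\rangle$ respects brackets, so its kernel $\{ze_l\}$ is closed under them, which gives (C2). The block $\TT\{e_1,e_4,e_7\}$ over $0$ consists of three double cosets. So Theorem~\ref{thm:weyl} cannot be stated with double cosets in place of blocks.

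\emph{If $a=0$, then \textup{(C1)} fails.} The orbit of $e_1\cF$ has one point over $v<0$ and three points over $v>0$.

\emph{If $a=2$, then \textup{(C1)} holds and \textup{(C2)} fails.} The orbits on the two sides agree. By \eqref{eq:bracket}, for $T=T_1$ or $T=T_2$ we have
\[
[T^{-k}e_1T^k,\,e_1,\,T^{-k}e_1T^k]=T^{-2k}e_1T^{2k}.
\]
For $T_1$ and $k=1$ this reads $[\zeta e_4,e_1,\zeta e_4]=\zeta^5e_7$. For $T_2$ and $k=2$ it reads $[\zeta^8e_4,e_1,\zeta^8e_4]=\zeta^4e_7$. So $[e_4,e_1,e_4]$ equals $\zeta^3e_7$ over $v>0$ and $\zeta^6e_7$ over $v<0$.

In the last two cases, $B$ is a maximal Abelian subalgebra with a faithful conditional expectation, but it is not regular.
\end{example}

\end{document}
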